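\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[boxruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\DontPrintSemicolon
\SetKwBlock{Loop}{loop}{end}

\begin{document}

\title{Recognition and constructive membership in $\SL_2(\R)$ by saturation}
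\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that discreteness of a finitely generated subgroup of $\SL_2(\R)$ is decidable, and that the discrete ones have solvable constructive membership problem. Both results follow from one criterion for a finite set of matrices to contain every element of bounded norm in the group it generates. The proof uses neither the Poincar\'e polygon theorem, nor geometric finiteness, nor Selberg's lemma.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{recognition problem} asks whether finitely many given matrices generate a discrete group. For two generators in $\SL_2(\R)$ it is solved by trace minimisation; see Rosenberger \cite{rosenberger}, Gilman and Maskit \cite{gilman-maskit}, and Kirschmer and R\"uther \cite{kirschmer}. For any number of generators there is Riley's method \cite{riley}, as explained by Kapovich and Leeb \cite[\S 1]{kapovich-leeb}. One search looks for a violation of J\o rgensen's inequality while another builds a Dirichlet polygon. The second search is correct by the Poincar\'e polygon theorem, with its conditions at vertices and cusps. It terminates because finitely generated Fuchsian groups are geometrically finite. In $\SL_2(\C)$ geometric finiteness fails, and Kapovich \cite{kapovich} showed that the problem is undecidable over the reals.

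The \emph{constructive membership problem} asks whether a further matrix lies in the group and, if it does, for a word in the generators representing it. Discrete two-generator subgroups of $\SL_2(\R)$ are treated in \cite{eick, kirschmer}. Markowitz \cite{markowitz} solved both problems in arbitrary rank. He passes to a torsion-free subgroup by Selberg's lemma and then shortens the generators by Nielsen transformations. The proof analyses the self-intersections of a Cayley graph drawn in the plane, and needs a quantitative estimate to show that the shortening stops.

We give a simpler proof of the two main theorems of \cite{markowitz}.

\begin{theoremx}\label{recognition}
There is an algorithm which, given a finite subset $X$ of $\SL_2(\R)$ or $\PSL_2(\R)$, determines whether $\gen{X}$ is discrete.
\end{theoremx}

\begin{theoremx}\label{membership}
There is an algorithm which, given a finite subset $X$ of $\SL_2(\R)$ or $\PSL_2(\R)$ with $\gen{X}$ discrete and an element $g$ of the same ambient group, determines whether $g \in \gen{X}$, and in that case writes $g$ as a word in $X$.
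\end{theoremx}

The method is to fix a ball $B$ in $\SL_2(\R)$ containing the generators, and to enlarge the generating set $S$ by those elements of $B$ that have the form $h^kw$, where $h$ and $w$ are words in $S$ of length at most $\#S$. If the group is discrete, then this process stops, because the group has only finitely many elements in $B$. Theorem \ref{thm:saturated} says that if it stops, then $S$ is all of $\gen{S} \cap B$. This certifies discreteness and answers membership questions at once. Cone points, cusps and funnels need no separate treatment, and the algorithm constructs no polygon. For indiscrete groups we use J\o rgensen's inequality, as Riley does.

The closest precedent for Theorem \ref{thm:saturated} is a theorem of Cartwright and Steger \cite[Theorem 2.1]{cartwright-steger}. They reach the same conclusion in any simply connected geodesic space from closure under products of two elements. However, they assume that the Dirichlet region defined by $S$ is bounded, which restricts them to cocompact groups. We remove this restriction in the plane by using the periodicity of boundary curves, an idea taken from the bounding paths and principal words of \cite[\S 3]{markowitz}. Gluing translates of a set to obtain a covering space is a classical device \cite{macbeath, maskit}. The step that replaces geometric finiteness and the Poincar\'e theorem is to attach a whole Jordan region to each boundary curve. Our algorithms are exhaustive, and we make no claim to the efficiency of those in \cite{markowitz}.

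As in \cite{markowitz}, field operations and comparisons of real numbers are assumed to be exact. Theorem \ref{membership} needs nothing more, and neither does Theorem \ref{recognition} for groups that are not virtually abelian. For the remaining groups we use the \emph{commuting-pair test}, which decides whether two commuting matrices generate a discrete group. This is a rationality test. It is a special case of Theorem \ref{recognition} and cannot be done by field operations and comparisons alone, so every proof must assume it in some form. In \cite{markowitz} it is supplied by \cite[\S 3]{kirschmer} and an effective form of Selberg's lemma. In Section \ref{sec:exact} we carry it out for real algebraic number fields, over which both theorems therefore hold with no oracle.

\section{Preliminaries}

\subsection{Notation}
The following conventions apply throughout.
\begin{itemize}
  \item $\Hyp$ is the upper half-plane with hyperbolic metric $d$, and $v = i$ is its base point.
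  \item $X$ is a finite subset of $\SL_2(\R)$, and $G = \gen{X}$.
  \item $\abs{g} = d(v, gv)$, and $\norm{g}$ is the Euclidean norm of the four entries of $g$. They are related by $\norm{g}^2 = 2\cosh\abs{g}$ \cite[Theorem 4.2.1]{beardon}.
  \item $B_R = \{g \in \SL_2(\R) : \abs{g} < R\}$ for $R > 0$. This is a symmetric, relatively compact neighbourhood of $1$. Hence a subgroup is discrete if it meets some $B_R$ in a finite set, and a discrete subgroup meets every $B_R$ in a finite set.
  \item $S^n$ is the set of products of $n$ elements of a set $S$.
\end{itemize}

Input in $\PSL_2(\R)$ is handled by lifting the generators and adding the generator $-1$. This replaces the group by its full preimage, which affects neither discreteness nor membership. The letter $-1$ is deleted from any word that is returned.

\subsection{Standard results}
We use three textbook facts.
\begin{enumerate}
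  \item[F1.] (Jordan curve theorem.) An oriented simple closed curve or properly embedded line in $\Hyp$ divides it into two regions, one on its left and one on its right. We need this only for curves made of circular arcs. The case of a line follows from the closed case by one-point compactification.
  \item[F2.] A local isometry from a complete connected Riemannian surface to $\Hyp$ is a covering map \cite[Theorem 6.23]{lee}, and hence a bijection.
  \item[F3.] (J\o rgensen's inequality.) For $a, b \in \SL_2(\R)$ put
  \[
    J(a,b) = \abs{\tr^2 a - 4} + \abs{\tr(aba^{-1}b^{-1}) - 2}.
  \]
  If $\gen{a,b}$ is discrete and $J(a,b) < 1$, then its image in $\PSL_2(\R)$ is elementary \cite{jorgensen}, and so is cyclic or infinite dihedral \cite[\S 2.4]{katok}.
\end{enumerate}

\section{Saturated generating sets}

\begin{definition}
Let $S \subset B_R$ be a finite set with $1 \in S = S^{-1}$, and let $n = \#S$. We call $S$ \emph{$R$-saturated} if
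\begin{equation}\label{eq:saturated}
  h, w \in S^n, \quad k \geq 0, \quad h^kw \in B_R \qquad \Longrightarrow \qquad h^kw \in S.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:saturated}
If $S$ is $R$-saturated, then $\gen{S} \cap B_R = S$. In particular, $\gen{S}$ is discrete.
\end{theorem}

The proof occupies this section. Put $\Gamma = \gen{S}$. Since $1 \in S$, we have $S^j \subseteq S^n$ for $j \leq n$. Taking $k = 1$ and $w = 1$ in turn in \eqref{eq:saturated} gives the following.
\begin{enumerate}
  \item[S1.] $S^2 \cap B_R \subseteq S$.
  \item[S2.] Every $h \in S^n$ generates a discrete group.
\end{enumerate}
If every element of $S$ fixes $v$, then $S$ is a group by S1 and we are done. Assume otherwise.

Choose $r$ with $\max_{s \in S}\abs{s} < 2r < R$ such that, among the circles of radius $r$ about the distinct points of $Sv$, no two are tangent and no three have a common point. The last two conditions exclude only finitely many $r$, so $2r$ can be taken arbitrarily close to $R$. Let $D$ be the closed disc of radius $r$ about $v$. Since $gD$ meets $D$ exactly when $\abs{g} \leq 2r$, it suffices to prove that
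\begin{equation}\label{eq:goal}
  g \in \Gamma, \quad gD \cap D \neq \varnothing \qquad \Longrightarrow \qquad g \in S.
\end{equation}

\subsection{Gluing discs}
Call $g, g' \in \Gamma$ \emph{adjacent} if $g^{-1}g' \in S$. This relation is reflexive and symmetric, and it implies that $gD$ meets $g'D$. Property S1 gives a partial converse:
\begin{equation}\label{eq:local}
  \text{if $g$ and $g'$ are adjacent to a common element and $gD$ meets $g'D$, then they are adjacent.}
\end{equation}

Take a separate disc $D_g = \{g\} \times gD$ for each $g \in \Gamma$, and identify $(g,z)$ with $(g',z)$ whenever $g$ and $g'$ are adjacent and $z \in gD \cap g'D$. By \eqref{eq:local} this is an equivalence relation. Let $M$ be the quotient space, and regard each $D_g$ as a subset of $M$. Then $D_g$ meets $D_{g'}$ if and only if $g$ and $g'$ are adjacent. In particular $M$ is connected, since $S$ generates $\Gamma$.

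The group $\Gamma$ acts on $M$ by $a(g,z) = (ag, az)$, and the map
\[
  f \colon M \to \Hyp, \qquad f(g,z) = z,
\]
is continuous and equivariant. We shall show that $f$ is injective, which gives \eqref{eq:goal}.

\begin{lemma}\label{lem:surface}
The set $W = \bigcup_{s \in S} D_s$ is a closed neighbourhood of $D_1$, and $f$ maps it homeomorphically onto $SD = \bigcup_{s \in S} sD$. Consequently $M$ is a surface with boundary, and $f$ is locally an embedding.
\end{lemma}

\begin{proof}
Each disc $D_g$ meets only finitely many others, and meets them in closed sets. So any union of these discs is closed in $M$. Thus $W$ is closed, and the complement of $\bigcup_{g \notin S} D_g$ is an open set lying between $D_1$ and $W$. By \eqref{eq:local}, $f$ is injective on the compact set $W$, so it is a homeomorphism onto $SD$.

It follows that every point of $M$ has a closed neighbourhood which $f$ identifies with a translate of $SD$. Hence $M$ is Hausdorff. By the choice of $r$, the finite union of discs $SD$ is a surface with boundary, and therefore so is $M$.
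\end{proof}

\subsection{Boundary curves}
A \emph{side} of $M$ is a component of $\partial M \cap D_g$ for some $g \in \Gamma$. By Lemma \ref{lem:surface}, the sides in $D_1$ correspond to the components of the set obtained from the circle $\partial D$ by removing the interiors of the discs $sD$, for $s \in S$. Each $s$ with $sv \neq v$ removes one open arc, and the other elements of $S$ remove nothing. So $D_1$ contains at most $n$ sides, and \emph{there are at most $n$ orbits of sides under $\Gamma$}.

By the choice of $r$, each side is a closed arc of positive length, and each of its endpoints lies on exactly one other side. Orient $\partial M$ so that $M$ lies on its left, as measured by $f$. Let $\sigma\alpha$ denote the side following the side $\alpha$. Then $\sigma$ is a permutation of the sides that commutes with $\Gamma$, and the component of $\partial M$ containing $\alpha$ is $\bigcup_{j \in \Z} \sigma^j\alpha$.

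\begin{lemma}\label{lem:boundary}
The restriction of $f$ to each component $C$ of $\partial M$ is proper and injective.
\end{lemma}

\begin{proof}
Let $\alpha_0$ be any side in $C$, and put $\alpha_j = \sigma^j\alpha_0$. After translating by an element of $\Gamma$, we may assume that $\alpha_0 \subset D_1$. Since $\sigma$ permutes the orbits of sides, $\alpha_m = h\alpha_0$ for some $1 \leq m \leq n$ and $h \in \Gamma$. Therefore
\[
  \alpha_{km+j} = h^k\alpha_j \qquad \text{for all } k, j \in \Z.
\]
Choose $g_0 = 1, g_1, \dots, g_m = h$ with $\alpha_j \subset D_{g_j}$. Consecutive sides meet, so consecutive $g_j$ are adjacent. Hence $g_0, \dots, g_m \in S^n$.

By S2 the group $\gen{h}$ is discrete, so it acts properly on $\Hyp$. As $C$ is the union of the $\gen{h}$-translates of the compact set $\alpha_0 \cup \dots \cup \alpha_{m-1}$, the map $f|_C$ is proper.

Now let $p, q \in C$ satisfy $f(p) = f(q)$. Since $\alpha_0$ was arbitrary, we may assume, exchanging $p$ and $q$ if necessary, that $p \in \alpha_0$ and $q \in \alpha_{km+j}$ with $k \geq 0$ and $0 \leq j < m$. Then $q \in D_{h^kg_j}$, so $h^kg_jD$ meets $D$ and $\abs{h^kg_j} \leq 2r < R$. By \eqref{eq:saturated}, $h^kg_j \in S$. Thus $p$ and $q$ both lie in $W$, and $p = q$ by Lemma \ref{lem:surface}.
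\end{proof}

\subsection{Filling in the boundary}

\begin{proof}[Proof of Theorem \ref{thm:saturated}]
Let $C$ be a component of $\partial M$. By Lemma \ref{lem:boundary}, $f$ maps $C$ homeomorphically onto an oriented simple closed curve or properly embedded line. Let $F_C$ be the closure in $\Hyp$ of the region on its right, given by F1. This region may be bounded or unbounded.

Form a space $N$ by attaching to $M$ a separate copy of each $F_C$, gluing $\partial F_C$ to $C$ by means of $f$. Extend $f$ to $N$ by the inclusions $F_C \subset \Hyp$. Near a point of $C$, the map $f$ takes $M$ to the left of $f(C)$ and $F_C$ to the right. So $N$ is a connected surface without boundary, and $f \colon N \to \Hyp$ is a local homeomorphism. Give $N$ the pulled-back Riemannian metric. Each $a \in \Gamma$ carries $F_C$ to $F_{aC}$, so $\Gamma$ acts on $N$ by isometries.

We claim that $N$ is complete. Since $D_1$ is compact and $M = \Gamma D_1$, there is an $\e > 0$ such that the closed ball of radius $2\e$ in $N$ about any point of $M$ is compact. Take a Cauchy sequence in $N$, and discard finitely many terms so that all mutual distances are less than $\e$. If some term is at distance less than $\e$ from $M$, then the sequence lies in one of these compact balls, and converges. Otherwise any two terms are joined by a path missing $M$, so all terms lie in a single $F_C$. Their images form a Cauchy sequence in $\Hyp$, whose limit lies in the closed set $F_C$. So again the sequence converges in $N$.

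By F2, $f$ is injective. If $g \in \Gamma$ and $gD$ meets $D$, then $D_g$ therefore meets $D_1$, and $g \in S$. This proves \eqref{eq:goal}.
\end{proof}

\section{The recognition algorithm}

We always choose $R$ so that $2\cosh R$ is an integer. Comparing $\abs{g}$ with $R$, or with $\abs{g'}$, then requires only arithmetic on matrix entries. We first show how to handle the infinitely many exponents $k$ in \eqref{eq:saturated}.

\begin{lemma}\label{lem:powers}
Given $h, w \in \SL_2(\R)$, compute $w, hw, h^2w, \dots$ and stop at the first $k \geq 1$ such that
\[
  h^k = 1, \qquad \text{or} \qquad \abs{\tr h} \geq 2 \ \text{ and } \ \abs{h^kw} \geq \max\{R, \abs{h^{k-1}w}\}.
\]
If this procedure stops, then it has found every element of $B_R$ of the form $h^jw$ with $j \geq 0$. It stops whenever $\gen{h}$ is discrete.
\end{lemma}

\begin{proof}
The first claim is clear if $h^k = 1$. If $\abs{\tr h} \geq 2$, then the identity $h + h^{-1} = (\tr h)1$ gives
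\[
  \norm{h^{j+1}w} + \norm{h^{j-1}w} \geq 2\norm{h^jw}.
\]
So the sequence $\norm{h^jw}$ is convex. It is therefore non-decreasing from the stopping index on, and does not return to $B_R$. For the second claim, if $\gen{h}$ is discrete and infinite, then $\abs{\tr h} \geq 2$ and $\abs{h^kw} \to \infty$.
\end{proof}

Algorithm \ref{alg:saturate} stores with each matrix a word in $X$ representing it. Its sets are sets of matrices, so two words with the same value count once.

\begin{algorithm}[ht]
  \KwData{A finite set $X \subset \SL_2(\R)$ and $R > 0$ with $X \subset B_R$}
  \KwOut{$\gen{X} \cap B_R$, if $\gen{X}$ is discrete}
  $S \gets \{1\} \cup X \cup X^{-1}$\;
  \Loop{
    $T \gets \{h^kw : h, w \in S^{\#S},\ k \geq 0\} \cap B_R$, computed by Lemma \ref{lem:powers}\;
    \lIf{$T \subseteq S$}{\Return $S$}
    $S \gets S \cup T \cup T^{-1}$\;
  }
  \caption{Saturate a generating set}\label{alg:saturate}
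\end{algorithm}

\begin{proposition}\label{prop:saturate}
Algorithm \ref{alg:saturate} halts if and only if $G$ is discrete, and it then returns $G \cap B_R$.
\end{proposition}

\begin{proof}
If it halts, then $S$ is an $R$-saturated generating set of $G$, and Theorem \ref{thm:saturated} applies. If $G$ is discrete, then every use of Lemma \ref{lem:powers} stops, and every pass through the loop either returns or enlarges $S$ inside the finite set $G \cap B_R$.
\end{proof}

It remains to detect indiscrete groups. The argument for this is standard.

\begin{lemma}\label{lem:indiscrete}
The group $G$ is indiscrete if and only if some $a, b \in G$ satisfy one of the following.
\begin{enumerate}
  \item[N1.] $a^2b^2 \neq b^2a^2$ and $J(a,b) < 1$.
  \item[N2.] $ab = ba$ and $\gen{a,b}$ is indiscrete.
\end{enumerate}
If $G$ is indiscrete and not virtually abelian, then some pair satisfies \textup{N1}.
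\end{lemma}

\begin{proof}
If $\gen{a,b}$ is discrete and $J(a,b) < 1$, then by F3 the images of $a^2$ and $b^2$ in $\PSL_2(\R)$ lie in a cyclic group. The preimage of that group is abelian, so $a^2$ and $b^2$ commute. Hence N1, like N2, implies that $G$ is indiscrete.

Conversely, let $g_j \to 1$ in $G$ with $g_j \neq 1$. For large $j$ the matrix $g_j^2$ is not scalar, so its centraliser is abelian. Suppose that $b^2$ and $c^2$ do not commute for some $b, c \in G$. Then $g_j^2$ fails to commute with one of them. Since $J(g_j, b)$ and $J(g_j, c)$ tend to $0$, one of the pairs $(g_j, b)$ and $(g_j, c)$ satisfies N1 for large $j$.

Otherwise the squares in $G$ generate an abelian normal subgroup $A$. The quotient $G/A$ is finitely generated of exponent at most $2$, hence finite. So $G$ is virtually abelian, and $A$ is finitely generated and indiscrete. The image of $A$ in $\PSL_2(\R)$ lies in a closed one-parameter subgroup, isomorphic to $\R$ or $\R/\Z$. In the first case it contains two elements that are linearly independent over $\Q$, and in the second an element of infinite order. Either way some pair satisfies N2.
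\end{proof}

\begin{proof}[Proof of Theorem \ref{recognition}]
Choose $R$ with $X \subset B_R$. Alternate single steps of Algorithm \ref{alg:saturate} with steps of a search through all pairs of words in $X$ for one satisfying N1 or N2. By Proposition \ref{prop:saturate} and Lemma \ref{lem:indiscrete}, exactly one of the two computations halts: the first if $G$ is discrete, and the second if it is not. The commuting-pair test is used only for N2, which can be omitted if $G$ is not virtually abelian.
\end{proof}

\subsection{Exact computations}\label{sec:exact}
Up to conjugation and signs, two commuting matrices in $\SL_2(\R)$ are
\begin{enumerate}
  \item upper unitriangular, with off-diagonal entries $s$ and $t$;
  \item rotations through angles $\pi s$ and $\pi t$; or
  \item diagonal, with upper entries $e^s$ and $e^t$.
\end{enumerate}
In cases (1) and (3) they generate a discrete group exactly when $s$ and $t$ are linearly dependent over $\Q$. In case (2) they do so exactly when $s$ and $t$ are both rational. This is the sense in which the commuting-pair test is a rationality test.

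Field operations and comparisons cannot perform it for all real inputs. Take case (1) with $s = 1$ and with $t$ transcendental over the constants of a given program. A terminating run inspects the signs of finitely many rational functions of $t$, so it gives the same answer for all nearby rational $t$. For algebraic inputs the difficulty disappears.

\begin{proposition}
The commuting-pair test can be performed exactly for matrices over a real algebraic number field.
\end{proposition}

\begin{proof}
In case (1) the matrices are $\pm(1+u)$ and $\pm(1+u')$ with $u$ and $u'$ nilpotent, and linear algebra decides whether $u$ and $u'$ are dependent over $\Q$. In the other cases, let $\lambda$ and $\mu$ be their eigenvalues on a common eigenvector, and let $\ell$ be the degree of $L = \Q(\lambda, \mu)$. In case (2) we must decide whether $\lambda$ and $\mu$ are roots of unity. The order $m$ of a root of unity in $L$ satisfies $\varphi(m) \leq \ell$, which leaves finitely many orders to try.

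In case (3), the group is discrete if $\lambda$ or $\mu$ is $\pm 1$. Otherwise, after changing signs and inverting, $\lambda, \mu > 1$. The group is then discrete if and only if $\lambda^q = \mu^p$ for some coprime positive integers $p$ and $q$, so it suffices to bound $p$ and $q$. Given such a relation, $\lambda = \nu^p$ and $\mu = \nu^q$ for some $\nu \in L$ with $\nu > 1$. Choose a positive integer $c$ such that $c\lambda$ is an algebraic integer and all conjugates of $\lambda$ have modulus at most $c$. Since $\nu^p = \lambda$, the same two properties hold for $\nu$. So $c(\nu - 1)$ is a nonzero algebraic integer of $L$ whose conjugates have modulus at most $2c^2$. Its norm has modulus at least $1$, whence $\nu - 1 \geq \delta = (2c^2)^{-\ell}$. Therefore $p < \lambda/\delta$ and $q < \mu/\delta$.
\end{proof}

\section{The constructive membership problem}

\begin{proof}[Proof of Theorem \ref{membership}]
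Choose $R$ with $X \cup \{g\} \subset B_R$ and run Algorithm \ref{alg:saturate}. As $G$ is discrete, Proposition \ref{prop:saturate} shows that it returns the finite set $S = G \cap B_R$. Thus $g \in G$ if and only if $g \in S$, and in that case we output the word stored with $g$.
\end{proof}

\end{document}
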